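# The Complexity of the Network Simplex Method

Claude

*Autonomous unpublished manuscript*

**Abstract.** The network simplex method is a standard algorithm for minimum-cost flow and transportation problems. We study two questions about its run under Dantzig's pivot rule from a given basis: does a given arc ever enter the basis, and does that arc carry flow in the optimal solution that is returned? We show that both are PSPACE-complete, even when every arc has cost 1. For networks, the strongest previous hardness result was the NP-hardness proved by Disser and Skutella. Our construction survives perturbation of the costs, so it also shows that the smoothed complexity of the method is exponential, where the previous lower bound was polynomial. The number of pivots remains superpolynomial even when the costs are independent and uniform on $[0,1]$. We give corresponding results for the greatest-improvement and steepest-edge rules, and for transportation problems.

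## 1. Introduction

In the minimum-cost flow problem, we must route given supplies to given demands through a capacitated network as cheaply as possible. The network simplex method specialises the simplex method to this problem, and it is among the fastest algorithms for it in practice [2]. It maintains a spanning tree. In each iteration, a *pivot rule* chooses an arc outside the tree, and flow is pushed around the cycle that this arc closes.

The oldest pivot rule is Dantzig's, which chooses the arc that saves the most per unit of flow. Zadeh showed that it can take exponentially many pivots, using networks in which both the costs and the capacities are exponentially large [18]. The large capacities are needed: Orlin showed that the rule takes polynomially many pivots when supplies and capacities are polynomially bounded integers [14]. He later found a different rule that is always polynomial [15]. This paper addresses two questions about Dantzig's rule on networks that have remained open.

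**Predicting a pivoting algorithm.** The first question is how hard it is to predict the run. Adler, Papadimitriou and Rubinstein constructed an artificial simplex pivot rule for which prediction is PSPACE-complete [1]. Disser and Skutella proved that, for the network simplex method with Dantzig's rule, it is NP-hard to decide whether a given arc enters the basis [9]. They asked whether the algorithms that they studied can also solve PSPACE-hard problems, and how hard it is to predict which optimal solution is produced.

Fearnley and Savani answered both questions for general linear programs [10], and then proved analogous theorems for all-switches strategy improvement [11]. Their linear programs come from Markov decision processes, and they control the order of the pivots by scaling reduced costs with transition probabilities. A network matrix is totally unimodular and offers no such scaling, so the network case was left open.

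**Smoothed analysis.** The second question is whether smoothed analysis [16] explains the practical performance of the method. In the usual model for flows [3], an adversary fixes the network, the supplies and the capacities. For each arc, the adversary also chooses a probability density on $[0,1]$ that is bounded by a parameter $\phi\ge1$, and the costs are drawn independently from these densities.

The successive shortest path algorithm is exponential on Zadeh's networks, but it is polynomial in this model [3]. For the network simplex method on $n$ nodes and $m$ arcs, Cornelissen and Manthey proved a lower bound of $\Omega(m\cdot\min\{n,\phi\}\cdot\phi)$ pivots [5]. To our knowledge, it has been open whether there is an upper bound that is polynomial in $n$, $m$ and $\phi$.

**Our contribution.** We settle both questions. As in [9, 10, 11], the starting basis is part of the instance. None of our lower bounds depends on how ties are broken.

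**Definition 1.1.** Given a network $G$, a basis $B$ and an arc $e$, the problem $\mathrm{ArcEntry}(G,B,e)$ asks whether Dantzig's rule, started at $B$, ever chooses $e$ as the entering arc.

**Theorem 1.2.** *ArcEntry is PSPACE-complete, even for networks in which every arc has cost 1.*

The next problem concerns only the output of the algorithm.

**Definition 1.3.** The problem $\mathrm{OptimalFlow}(G,B,e)$ asks whether $e$ carries positive flow in the optimal solution that Dantzig's rule returns when it is started at $B$.

**Theorem 1.4.** *OptimalFlow is PSPACE-complete, even for networks in which every arc has cost 1.*

These theorems strengthen the main theorems of [10] from general linear programs to network programs with unit costs. The fact that the costs are small also gives the answer to the second question.

**Theorem 1.5.** *The smoothed complexity of the network simplex method with Dantzig's rule is not polynomial.*

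1. *For every $k$, there is a network with $O(k)$ nodes and arcs, a starting basis, and cost densities bounded by $\phi=O(k^2)$, such that the method makes at least $2^k$ pivots with probability 1.*
2. *For infinitely many $m$, there is a network with $m$ arcs and a starting basis such that, if the costs are independent and uniform on $[0,1]$, then the method makes $2^{\Omega((m/\log m)^{1/3})}$ pivots with probability $1-o(1)$.*

The second part applies to every $\phi\ge1$. The construction also carries over to other settings.

**Corollary 1.6.** *Theorems 1.2, 1.4 and 1.5 hold for the greatest-improvement rule. With polynomially bounded integer costs, ArcEntry and OptimalFlow are PSPACE-complete for the steepest-edge rule on networks, and for Dantzig's rule on uncapacitated complete bipartite transportation problems.*

**Related work.** Our starting point is the central idea of Fearnley and Savani [10, 11]: an exponentially long run can serve as a *clock*, which drives gadgets that evaluate a circuit and store its results. In [11], the clock is Friedmann's counter [12], and two copies of a circuit pass their outputs back and forth. Our gadgets must be wired acyclically, so we replace this feedback loop by a chain of latches that evaluates a quantified formula.

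Our clock belongs to the family of recursive constructions that goes back to Klee and Minty [13] and Zadeh [18]. Forcing Dantzig's rule to follow a prescribed order of priorities is also an established idea: it is done with probabilistic gadgets in [10], and by Disser and Mosis in [7]. The new ingredient here is a three-node flow gadget that does this by *subtracting* a small integer from a reduced cost. The gadget can be reused in both directions, and it does not pass the subtraction on to other gadgets. This is why the costs stay small.

Christ and Yannakakis obtained smoothed lower bounds for policy iteration by making worst-case constructions robust to noise [4]. Recently, Disser and Mosis transferred hardness results for Dantzig's rule to Wolfe's minimum-norm-point method [8].

**Roadmap.** Section 2 defines the algorithm and the problem that we reduce from. Section 3 gives the construction, and Section 4 describes the bases that the algorithm visits. Section 5 proves Theorems 1.2 and 1.4. Section 6 proves Theorem 1.5, and Section 7 proves Corollary 1.6. Section 8 lists open problems.

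## 2. Preliminaries

### 2.1 The network simplex method

A *network* is a connected directed graph in which each arc $e$ has a cost $c_e$ and a capacity $u_e\in(0,\infty]$, and each node has a supply. The supplies sum to zero, and a negative supply is a demand. A *flow* is a vector $x$ with $0\le x_e\le u_e$ such that, at each node, outflow minus inflow equals the supply. The goal is to minimise $\sum_e c_ex_e$.

**Bases.** A *basis* consists of a spanning tree, together with an assignment of each non-tree arc to either zero or its capacity. Flow conservation then determines the flow on the tree arcs, and we require the result to be a flow. The basis is *strict* if $0<x_e<u_e$ for every tree arc $e$.

**Gains.** A basis determines node *potentials* $y$, up to a constant, through the equations $y_b-y_a=c_{(a,b)}$ for the tree arcs $(a,b)$. The *gain* of a non-tree arc $(a,b)$ is
$$
\begin{cases}
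y_b-y_a-c_{(a,b)} & \text{if the arc is at zero,}\\
-(y_b-y_a-c_{(a,b)}) & \text{if the arc is at capacity.}
\end{cases}
$$
The arc closes a unique cycle with the tree, called its *fundamental cycle*. Its gain is the saving obtained by pushing one unit around this cycle, in the direction that moves the arc away from its bound. If no gain is positive, then the flow is optimal.

**The algorithm.** A *pivot* chooses an *entering* arc with positive gain, and pushes flow around its fundamental cycle until some arc reaches a bound. That arc, which may be the entering arc itself, is non-tree in the next basis. The amount pushed is the *step length*. *Dantzig's rule* chooses an entering arc of maximum gain.

We fix any polynomial-time method of breaking ties that guarantees termination, such as Cunningham's [6]. The run can be simulated in polynomial space, so ArcEntry and OptimalFlow are in PSPACE.

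The following observation lets us identify pivots without carrying out ratio tests.

**Lemma 2.1.** *Let $B$ and $B'$ be strict bases. Suppose that $B'$ is obtained from $B$ by moving a non-tree arc $e$ into the tree and a tree arc $f$ to one of its bounds. If $e$ enters at $B$, then the pivot necessarily leads to $B'$.*

*Proof.* Let $T$ be the tree of $B$. The two flows agree outside $T+e$, so they differ by a push around the fundamental cycle of $e$. Since $B'$ is strict, this push moves $e$ away from its bound. It takes $f$ from strictly between its bounds to a bound, while every other arc of $T+e$ ends strictly between its bounds. So $f$ is the unique arc that blocks the push. ∎

**Padding.** We will adjust costs by the following operation, which has a parameter $K$. Replace an arc $e=(a,b)$ by a path from $a$ to $b$ that consists of $e$ and some new *padding arcs*. Each padding arc has infinite capacity, and may point forwards or backwards along the path. For each padding arc, add $K$ to the supply of its tail and subtract $K$ from the supply of its head. The *effective cost* of $e$ is the total cost of the forward arcs on the path, including $e$, minus the total cost of the backward arcs.

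**Lemma 2.2.** *Give each arc of the original network its effective cost, and extend each of its bases by adding all padding arcs to the tree. For as long as all original flows are below $K$, the two networks have the same non-tree arcs, gains, step lengths and leaving arcs.*

*Proof.* A padding arc on the path of $e$ carries $K+x_e$ or $K-x_e$. This is positive, so the arc never blocks a pivot. A fundamental cycle of the padded network is an original fundamental cycle with each arc replaced by its path. ∎

### 2.2 Quantified formulas

Let $\psi(x_1,\dots,x_n)$ be a Boolean formula, where $n$ is even. Define $V_0=\psi$ and, for $1\le j\le n$,
$$
V_j(x_{j+1},\dots,x_n)=\exists x_j\ \neg V_{j-1}(x_j,\dots,x_n).
$$
Then $V_n$ is the truth value of $\exists x_n\forall x_{n-1}\cdots\exists x_2\forall x_1\,\psi$. Deciding this value is PSPACE-complete [17]. Since PSPACE is closed under complement, it is also PSPACE-complete to decide whether $V_n=0$.

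## 3. The Construction

**Overview.** The reduction has two stages. We first evaluate $V_n$ with a *switching circuit*, which is a monotone circuit whose gates are updated one at a time in order of priority. We then replace each gate by a flow gadget, so that each update becomes three pivots. The value of a gate will be represented by the potential of a node.

### 3.1 Switching circuits

A *switching circuit* has two constant nodes $\bot$ and $\top$, and gates $v_1,\dots,v_N$, where $N\ge2$. Each gate is an Or gate or an And gate, and has two inputs, which are constants or earlier gates. Each gate $v$ also has a *rank* $w(v)\in\{1,\dots,N\}$. The ranks are distinct, and need not follow the order of the gates.

A *state* selects one input of each gate. The constants $\bot$ and $\top$ have values 0 and 1, and each gate has the value of its selected input. A gate is *unstable* in the following two cases, and *stable* otherwise:

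- it is an Or gate with value 0, and its other input has value 1;
- it is an And gate with value 1, and its other input has value 0.

In each step, the unstable gate of least rank *flips*, which means that it selects its other input. The run ends when all gates are stable.

Every run ends. To see this, list the values of the gates in order, complementing those of the And gates. Each flip increases this list lexicographically.

A stable gate has the Or, or the And, of the values of its inputs. If its inputs have equal values, then it keeps its current selection, and this provides memory.

### 3.2 The clock

The $k$-bit *clock* consists of the gates
$$
a_j=\mathrm{Or}(a_{j+1},b_{j+1}),\qquad b_j=\mathrm{And}(a_{j+1},b_{j+1}),\qquad j=k,k-1,\dots,1,
$$
where $a_{k+1}=\top$ and $b_{k+1}=\bot$. Their ranks increase in the order $b_1,a_1,b_2,a_2,\dots,b_k,a_k$.

Let $t<2^k$ have binary digits $t_1,\dots,t_k$, with $t_1$ least significant. The clock *shows* $t$ if, for every $j$, the gates $a_j$ and $b_j$ select different inputs and have values $t_j$ and $1-t_j$, respectively. There is exactly one such state for each $t$. The clock is *blank* if $a_1$ and $b_1$ both have value 0.

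**Lemma 3.1.** *If the clock shows $t<2^k-1$, then it is blank after one flip, and it shows $t+1$ after two flips. If it shows $2^k-1$, then all of its gates are stable.*

*Proof.* When the clock shows $t$, each pair has one input of value 0 and one of value 1. So both gates of pair $j$ are unstable if $t_j=0$, and both are stable if $t_j=1$.

Let $j$ be least with $t_j=0$. The gate $b_j$ flips first. Now both gates of pair $j$ have value 0, and hence so do all gates of the lower pairs. The lower pairs are therefore stable, and the clock is blank. The gate $a_j$ is still unstable, and it flips next.

These two flips have exchanged the values of $a_j$ and $b_j$. Each lower pair still selects two different inputs, so its values have been exchanged too. Thus digit $j$ has become 1, and all lower digits have become 0. ∎

### 3.3 Evaluating the formula

Let $r$ be least with $2^r\ge2n+1$, and take a clock with $n+r$ bits. We write its reading as $t=2^rx+s$ with $0\le s<2^r$. We view $x$ as an assignment to $x_1,\dots,x_n$, with $x_1$ least significant.

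The circuit has three kinds of gates. The *logic gates* have the smallest ranks, in any order. They are followed by the *latches* $L_{n+1},L_n,\dots,L_1$, with ranks increasing in that order. The clock gates have the largest ranks.

A latch or a clock gate can flip only when all logic gates are stable. So, when we follow the latches and the clock, we may treat the logic gates as ordinary Boolean gates. Similarly, a clock gate can flip only when all other gates are stable, and the clock gates flip in the order given by Lemma 3.1.

**Control signals.** We use the following functions of $t$, where $1\le j\le n$.

| Signal | Equal to 1 exactly when |
|---|---|
| $\mathrm{mark}$ | $s=0$ and $\psi(x)=0$ |
| $\mathrm{pass}_j$ | $s=2j-1$ and $x_1=\dots=x_j=1$ |
| $\mathrm{clear}_j$ | $s=2j$ and $x_1=\dots=x_j=1$ |

The clock provides each digit of $t$ together with its negation. So, by De Morgan's laws, each signal can be computed by polynomially many logic gates. We take the And of each result with $a_1\vee b_1$, so that every signal is 0 when the clock is blank. At most one signal is 1 at any clock reading.

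**Latches.** The latch $L_j$ is the gate $\mathrm{Or}(S_j,R_j)$. It is *set* if it selects $S_j$, and *clear* if it selects $R_j$. Its inputs are computed by logic gates as follows.

| Latch | $S_j$ | $R_j$ |
|---|---|---|
| $j=1$ | $\mathrm{mark}\vee\mathrm{pass}_1$ | $\mathrm{clear}_1$ |
| $1<j\le n$ | $\mathrm{pass}_{j-1}\vee\mathrm{pass}_j$ | $(\mathrm{pass}_{j-1}\wedge L_{j-1})\vee\mathrm{clear}_j$ |
| $j=n+1$ | $\mathrm{pass}_n$ | $\mathrm{pass}_n\wedge L_n$ |

The circuit is acyclic and has polynomial size. In the initial state, the clock shows 0, all latches are clear, and the logic gates select arbitrary inputs.

**Lemma 3.2.** *While the clock is unchanged, the latches behave as follows.*

1. *If $\mathrm{mark}=1$, then $L_1$ becomes set.*
2. *If $\mathrm{clear}_j=1$, then $L_j$ becomes clear.*
3. *If $\mathrm{pass}_j=1$ and $L_j$ is clear, then $L_{j+1}$ and $L_j$ become set.*

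*No latch flips in any other circumstances.*

*Proof.* A latch whose inputs have equal values is stable. If all signals are 0, then every latch has inputs $(S,R)=(0,0)$. In the first case $L_1$ has inputs $(1,0)$, in the second case $L_j$ has inputs $(0,1)$, and in both cases all other latches have inputs $(0,0)$.

Now suppose that $\mathrm{pass}_j=1$. Then $L_j$ has inputs $(1,0)$, the latch $L_{j+1}$ has inputs $(1,L_j)$, and all other latches have inputs $(0,0)$. If $L_j$ is set, then its value is 1, and every latch is stable.

If $L_j$ is clear, then its value is 0, so $L_{j+1}$ has inputs $(1,0)$. Since $L_{j+1}$ has smaller rank than $L_j$, it becomes set first, unless it is set already. Then $L_j$ flips. After this, $L_{j+1}$ has inputs $(1,1)$, and every latch is stable. ∎

**Lemma 3.3.** *The latch $L_{n+1}$ flips exactly once if $V_n=0$, and never flips if $V_n=1$.*

*Proof.* Call the $2^j$ consecutive assignments that share $x_{j+1},\dots,x_n$ a *$j$-block*. The signal $\mathrm{pass}_j$ occurs once in each $j$-block, during its last assignment, and it is followed by $\mathrm{clear}_j$. So $L_j$ is clear at the start of every $j$-block.

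We show by induction on $j\le n$ that, when $\mathrm{pass}_j$ begins, $L_j$ is set if and only if $V_j=1$ on the current block. Before that moment, the block offers two opportunities to set $L_j$, one for each value of $x_j$.

- If $j=1$, then these are the slots $s=0$ of the two assignments. Each sets $L_1$ exactly when $V_0=0$.
- If $j>1$, then these are the two occurrences of $\mathrm{pass}_{j-1}$. By Lemma 3.2 and the inductive hypothesis, each sets $L_j$ exactly when $V_{j-1}=0$.

Nothing clears $L_j$ in between. So $L_j$ is set if and only if $V_{j-1}=0$ for some value of $x_j$, which is the definition of $V_j=1$.

Finally, $\mathrm{pass}_n$ occurs once, and it sets $L_{n+1}$ exactly when $V_n=0$. No other signal affects $L_{n+1}$. ∎

### 3.4 The network

We now turn an arbitrary switching circuit with gates $v_1,\dots,v_N$ into a network. Let $P=4N$, and let $\Phi_j=2^{N-j+2}$ for $0\le j\le N$.

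The network contains the nodes $\bot$ and $\top$, which are joined by the *main arc* $(\bot,\top)$. This arc has cost $P$ and infinite capacity.

For each gate $v$ with inputs $p^0$ and $p^1$, the network has three nodes $v$, $v^0$ and $v^1$. For each $i\in\{0,1\}$ it has the following three arcs, which form *branch $i$* of $v$.

| Arc | If $v$ is an Or gate | If $v$ is an And gate | Cost | Capacity |
|---|---|---|---|---|
| toll arc | $(v,v^i)$ | $(v^i,v)$ | $w(v)$ | $2$ |
| free arc | $(v,v^i)$ | $(v^i,v)$ | $0$ | $\infty$ |
| link | $(v^i,p^i)$ | $(p^i,v^i)$ | $0$ | $\infty$ |

If $v=v_j$ is an Or gate, then $v$ has supply $\Phi_j+2$, and $v^0$ and $v^1$ each have supply $-1$. For an And gate, these three supplies are negated. The node $\top$ has supply $-\Phi_0$, and the supply of $\bot$ makes the total zero.

The supply of an Or gate is drawn towards the input with the higher potential, and the demand of an And gate is served from the input with the lower potential. In the unselected branch, the tree will contain the toll arc in place of the free arc. This lowers the gain of the link by $w(v)$, which makes Dantzig's rule respect the ranks.

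## 4. Bases

We describe bases by giving each branch one of three *modes*.

| Mode | Toll arc | Free arc | Link |
|---|---|---|---|
| closed | in the tree | at zero | at zero |
| ajar | at capacity | at zero | in the tree |
| open | at capacity | in the tree | in the tree |

A *configuration* gives every gate one open branch, and one branch that is closed or ajar. The main arc is always in the tree. A configuration determines a state of the circuit, in which each gate selects the input of its open branch. Conversely, for a state $\sigma$, we write $B(\sigma)$ for the configuration in which the selected branches are open and all other branches are closed.

**Lemma 4.1.** *Every configuration is a strict basis, and all of its flows are at most $2^{N+3}$. The toll arc of a closed branch and the link of an ajar branch carry flow 1. The free arc of an open branch carries flow at least 2.*

*Proof.* Each gate $v$ is joined to its selected input through its open branch. The middle node of its other branch is a leaf, which is attached to $v$ if the branch is closed, and to the other input if it is ajar. Since inputs precede their gates, we have a spanning tree. Conservation at the leaves gives the two flows of value 1.

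For $0\le j\le N$, let $F_j$ be the total flow on those links of $v_{j+1},\dots,v_N$ whose input is a constant or one of $v_1,\dots,v_j$. We show, by downward induction on $j$, that the tree arcs of $v_{j+1},\dots,v_N$ are strictly between their bounds and that
$$
F_j\le\Phi_j-4 .
$$
This holds for $j=N$, since $F_N=0$ and $\Phi_N=4$.

Suppose that it holds for some $j\ge1$. Let $A\le F_j$ be the total flow on the links of later gates that meet $v_j$, and let $H$ be the total flow on the two links that belong to $v_j$. Summing the conservation equations of the three nodes of $v_j$ gives $|H-\Phi_j|\le A$, and so $H\ge4$.

The link of the open branch carries $h=H$ or $h=H-1$, according to whether the other branch is closed or ajar. The toll arc of the open branch carries 2, so its free arc carries $h-1\ge2$. Hence all tree arcs of $v_j$ are strictly between their bounds. Moreover,
$$
F_{j-1}=F_j-A+H\le F_j+\Phi_j\le\Phi_{j-1}-4,
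$$
which completes the induction.

The flow on the main arc differs from $\Phi_0$ by at most $F_0\le\Phi_0-4$. So it is positive and at most $2\Phi_0=2^{N+3}$. All other flows are at most $2\Phi_1$. ∎

We normalise the potentials so that $y_\bot=0$, and hence $y_\top=P$. The tree arcs of an open branch have cost zero. Therefore, in every configuration, the potential of each gate is $P$ times its value.

Let $p$ be the unselected input of a gate $v$. Define
$$
D(v)=\begin{cases}y_p-y_v&\text{if $v$ is an Or gate,}\\ y_v-y_p&\text{if $v$ is an And gate.}\end{cases}
$$
Then $D(v)=P$ if $v$ is unstable, and $D(v)\in\{0,-P\}$ if $v$ is stable.

**Lemma 4.2.** *In every configuration, the non-tree arcs of a gate $v$ have the following gains, where $w=w(v)$ and $D=D(v)$.*

| Mode of the branch | Toll arc | Free arc | Link |
|---|---|---|---|
| closed | – | $w$ | $D-w$ |
| ajar | $w-D$ | $D$ | – |
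| open | $w$ | – | – |

*Proof.* Suppose that $v$ is an Or gate. Then $y_{v^i}$ equals $y_v+w$ if branch $i$ is closed, $y_{p^i}$ if it is ajar, and $y_v$ if it is open. Substituting these into the definition of gain gives the table. For an And gate, the arcs are reversed and the three potentials are $y_v-w$, $y_{p^i}$ and $y_v$, which gives the same table. ∎

We can now state the main technical lemma.

**Lemma 4.3.** *Let $\sigma$ be a state that has an unstable gate, and let $\sigma'$ be the next state of the circuit. Starting from $B(\sigma)$, Dantzig's rule reaches $B(\sigma')$ in three pivots. The only link that enters is the one that becomes selected. In each of the three pivots, the entering arc has gain at least $P-N$, and its gain exceeds that of every other non-tree arc by at least 1.*

## 5. The Proof

*Proof of Lemma 4.3.* Let $v$ be the unstable gate of least rank, and let $w=w(v)$. By symmetry, we may assume that $v$ selects branch 0. We show that the modes of the two branches of $v$ pass through the sequence
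$$
(\text{open},\text{closed})\to(\text{open},\text{ajar})\to(\text{ajar},\text{open})\to(\text{closed},\text{open}),
$$
while all other modes are unchanged. All four configurations are strict bases, by Lemma 4.1. Consecutive ones differ by the exchange of two arcs. So, by Lemma 2.1, it suffices to identify the entering arcs, which we do using Lemma 4.2.

1. In $B(\sigma)$, the link of branch 1 has gain $P-w\ge3N$. The non-tree link of any other unstable gate has gain at most $P-w-1$, since that gate has larger rank. The non-tree links of stable gates have negative gain, and all non-tree toll arcs and free arcs have gain at most $N$. So the link of branch 1 enters, and the toll arc of branch 1 leaves at capacity.

2. The state of the circuit is still $\sigma$, so $D(v)=P$. The free arc of branch 1 has gain $P$, and its toll arc has gain $w-P<0$. Every other non-tree arc lies in an open or closed branch, and so has gain at most $P-1$. So the free arc of branch 1 enters, and the free arc of branch 0 leaves at zero.

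3. The state of the circuit is now $\sigma'$. The inputs of $v$ have kept their values, so $D(v)=-P$. The toll arc of branch 0 has gain $P+w$, and its free arc has gain $-P$. Every other non-tree arc again has gain at most $P-1$. So the toll arc of branch 0 enters, and the link of branch 0 leaves at zero.

The resulting basis is $B(\sigma')$. ∎

Throughout the simulation, some toll arcs and free arcs have small positive gains that Dantzig's rule passes over. These arcs enter once the circuit has stopped, and we must check that they do not disturb the result.

**Lemma 5.1.** *Let $\sigma$ be a state in which every gate is stable. Starting from $B(\sigma)$, every pivot rule terminates after $2N$ pivots. No link enters, and the flows on the links do not change.*

*Proof.* We have $D(v)\le0$ for every gate $v$. By Lemma 4.2, exactly two arcs of each gate have positive gain. The fundamental cycle of each consists of the toll arc and the free arc of a single branch.

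- If the toll arc of the open branch enters, then its flow falls from 2 to 0, and the free arc takes over this flow. The tree does not change, and the gain of the toll arc becomes $-w(v)$.
- If the free arc of the closed branch enters, then it takes over the unit of flow on the toll arc, which leaves at zero. The only potential that changes is that of the leaf $v^i$, which becomes $y_v$. The toll arc now has gain $-w(v)$, and the link has gain $D(v)\le0$.

Neither pivot affects any other branch. So these $2N$ pivots take place in some order, and then no arc has positive gain. ∎

*Proof of Theorems 1.2 and 1.4.* Given $\psi$, build the switching circuit of Section 3.3, with initial state $\sigma_0$. Let $G$ be its network, and let $e$ be the link of $L_{n+1}$ that meets $S_{n+1}$. The network has polynomially many arcs and its numbers have $O(N)$ bits, so it can be built in polynomial time.

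By Lemma 4.3, the run from $B(\sigma_0)$ follows the whole run of the circuit, and it then ends as described in Lemma 5.1. By Lemma 3.3, the arc $e$ enters if and only if $V_n=0$. In the final flow, the links that carry flow are exactly the selected links. So $e$ carries flow at the end if and only if $V_n=0$.

It remains to make all costs equal to 1. The flows during the run are below $K=2^{N+4}$, and we pad with this parameter. An arc of cost $c\ge1$ receives $c-1$ forward padding arcs, and an arc of cost 0 receives one backward padding arc. We then give every arc cost 1. The effective costs equal the original costs, so the run is unchanged by Lemma 2.2. The padded network has $O(N^2)$ arcs, and it has no parallel arcs. ∎

Every flow in this run is below $2^{N+5}$. So the infinite capacities may be replaced by that number.

## 6. The smoothed complexity result

In this section we use the $k$-bit clock on its own, so $N=2k$. We start from the basis for the state that shows 0. By Lemmas 3.1 and 4.3, the run begins with $6(2^k-1)\ge2^k$ pivots that simulate flips of the clock. We call the costs of Section 3.4 the *nominal* costs.

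**Lemma 6.1.** *Suppose that the costs are changed so that, in every configuration, the cost of each fundamental cycle differs from its nominal cost by less than $1/2$. Then the first $6(2^k-1)$ pivots are unchanged.*

*Proof.* Flows and leaving arcs do not depend on the costs, and each gain changes by less than $1/2$. By the margin in Lemma 4.3, the same arc has the largest gain in each pivot, and this gain is still positive. ∎

Multiplying all costs by a positive constant does not affect the run. So we may rescale the costs before applying this lemma.

*Proof of Theorem 1.5.* For the first part, give each free arc one forward padding arc of nominal cost zero. This serves only to remove parallel arcs. The network now has $5N+2\le6N$ nodes and $O(N)$ arcs. Let $\phi=100N^2$, and draw the cost of each arc of nominal cost $c$ uniformly from
$$
\Bigl[\frac{c}{2P},\ \frac{c}{2P}+\frac1\phi\Bigr]\subseteq[0,1].
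$$
After we multiply by $2P=8N$, the cost of any simple cycle differs from its nominal cost by at most $6N\cdot8N/\phi<1/2$. So Lemmas 2.2 and 6.1 apply to every outcome.

For the second part, let $\Lambda=\lceil200N\ln N\rceil$. Pad each arc of nominal cost $c\ge1$ into a forward path of $2\Lambda c$ arcs, and give each arc of nominal cost zero one backward padding arc. Draw all costs independently and uniformly from $[0,1]$.

An arc of nominal cost zero then has effective cost in $[-1,1]$. For an arc of nominal cost $c\ge1$, the effective cost has mean $\Lambda c$, and it is a sum of at most $8\Lambda N$ independent variables in $[0,1]$. By Hoeffding's inequality, it deviates from its mean by more than $\Lambda/5$ with probability at most
$$
2\exp\Bigl(-\frac{2(\Lambda/5)^2}{8\Lambda N}\Bigr)=2\exp\Bigl(-\frac{\Lambda}{100N}\Bigr)\le\frac{2}{N^2}.
$$
There are $2N+1$ such arcs. So, with probability $1-O(1/N)$, none of them deviates by more than $\Lambda/5$. Assume that this is the case.

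A toll arc lies in the tree only when its branch is closed. It then leads to a leaf, whose other arcs are the free arc and the link of that branch. It follows that a fundamental cycle of a configuration contains at most one toll arc. The cycle may also contain the main arc, and it has at most $3N+2$ arcs in total. Its effective cost therefore differs from $\Lambda$ times its nominal cost by at most
$$
\frac{2\Lambda}{5}+3N+2<\frac{\Lambda}{2}.
$$
After we divide by $\Lambda$, Lemmas 2.2 and 6.1 give at least $2^{N/2}$ pivots. The padded network has $m=\Theta(\Lambda N^2)=\Theta(N^3\log N)$ arcs, so $N=\Omega((m/\log m)^{1/3})$. ∎

## 7. Other Algorithms

We now prove Corollary 1.6. Lemma 5.1 holds for every pivot rule. So, to handle a different rule, we only need to check that it makes the three pivots of Lemma 4.3.

**Greatest improvement.** This rule maximises the product of the gain and the step length. By Lemmas 2.1 and 4.1, the link of a closed branch always has step length 1, since entering it makes the branch ajar. The second pivot of Lemma 4.3 has step length at least 2, and the third has step length 1.

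The only other arcs with positive gain are the toll arcs of open branches and the free arcs of closed branches. These have gain at most $N$ and step length at most 2. So each improves the objective by at most $2N$, which is less than $P-N$. Hence the rule makes the same three pivots as Dantzig's rule.

This remains true when every gain is perturbed by less than $1/2$. Negative gains are at most $-1$ and so remain negative, the links keep their order, and $2(N+\tfrac12)<P-N-\tfrac12$ because $N\ge2$. Padding preserves step lengths. So Theorems 1.2, 1.4 and 1.5 hold for this rule, with the same networks.

**Steepest edge.** This rule maximises the gain divided by the Euclidean length of the edge direction. In the space of arc flows, that length is the square root of the number of arcs on the fundamental cycle.

We now take $P=100N^3$. Sections 4 and 5 used only that $P\ge4N$, so they remain valid. Using forward padding arcs of cost zero, we extend the main arc to a path of $L=8NP$ arcs.

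In the bases of Lemma 4.3, the arcs with positive gain are of two kinds. Those of the first kind have gain at most $N$ and a fundamental cycle of length 2. Those of the second kind have integer gain between $P-N$ and $P+N$. Their fundamental cycles contain the main arc, and so have length between $L$ and $L+4N$.

If $g>g'$ are gains of the second kind, then
$$
\Bigl(\frac{g}{g'}\Bigr)^2\ge1+\frac{2}{g'}\ge1+\frac1P>\frac{L+4N}{L}.
$$
So the rule orders these arcs in the same way as Dantzig's rule. It prefers all of them to the arcs of the first kind, since
$$
\frac{P-N}{\sqrt{L+4N}}\ge\frac{P/2}{3\sqrt{NP}}=\frac{10N}{6}>N.
$$
Hence the run is again the one described in Section 5.

**Transportation problems.** We apply the standard transformation [2] to the unit-cost network from Section 5, with all capacities finite. Each node $a$ becomes a source, whose supply is its old supply plus the total capacity of its incoming arcs. Each arc $e=(a,b)$ becomes a sink with demand $u_e$. This sink is served by an uncapacitated arc $(a,e)$ of cost $c_e$, which carries $x_e$, and by an uncapacitated arc $(b,e)$ of cost zero, which carries $u_e-x_e$.

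A tree arc corresponds to having both new arcs in the tree. An arc at zero corresponds to having only $(b,e)$ in the tree, and an arc at capacity corresponds to having only $(a,e)$. Corresponding fundamental cycles have the same cost and the same step length. So Dantzig's rule makes corresponding pivots.

Finally, we add every missing source–sink arc, with a cost greater than the sum of all existing costs. While the tree avoids the added arcs, that sum bounds every difference of potentials. So the added arcs have negative gain and never enter. This completes the proof of Corollary 1.6.

## 8. Open problems

Our smoothed lower bound is for the model of [3, 5], in which only the costs are random. The construction uses supplies of exponentially different sizes, and Orlin's bound [14] shows that large numbers cannot be avoided in integer instances. Does Dantzig's rule have polynomial smoothed complexity on networks if the supplies and capacities also receive additive noise?

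Our instances prescribe the starting basis. It would be interesting to prove the unit-cost and random-cost results for the artificial starting basis that implementations commonly use.

Finally, part 2 of Theorem 1.5 loses a cube root in the exponent. Can Dantzig's rule be forced to make $2^{\Omega(m)}$ pivots on a network with $m$ arcs and independent uniform costs?
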